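# Exact tensor non-Gaussianities with a modified dispersion relation beyond Horndeski

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the tree-level tensor 3-point functions in Gao's framework of scalar-tensor theories without expanding in the parameter $\epsilon$ of the dispersion relation $\omega^2=c_h^2k^2+\epsilon^2k^4\eta^2$. Each is given by an explicit series that converges geometrically, with ratio $0.217$, for every triangle and every $\epsilon>0$. The total amplitude equals that of general relativity plus a remainder suppressed by $(k_1k_2k_3)^2$, with a bound uniform in $\epsilon$. In the squeezed limit we obtain this remainder in closed form. We also prove that the small-$\epsilon$ expansion diverges and determine its large-order behavior. Finally, parity-odd cubic operators, which contribute at no order in $\epsilon$, are shown to generate 3-point functions of order $e^{-\pi c_h^2/2\epsilon}$ that are enhanced near folded triangles.

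## I. Introduction

Inflation [1] produces gravitational waves together with the curvature perturbation. Their power spectrum measures the expansion rate, while their bispectrum probes the self-interactions of gravity in the early universe. The tensor bispectrum was first computed in general relativity by Maldacena [2], and the shapes allowed by de Sitter symmetry were classified in Ref. [3].

The Horndeski theory has two cubic tensor interactions [4], whose bispectra are now known beyond leading order in slow roll [5]. Akita and Kobayashi [6] showed that its GLPV extension [7] adds none, and that Gao's spatially covariant framework [8] adds four. One of the four comes with a $k^4$ term in the dispersion relation. Following Ref. [9], they expanded the mode function in its coefficient $\epsilon$ and obtained the 3-point functions through $\mathcal O(\epsilon^2)$. They found a universal squeezed amplitude at $\epsilon=0$, concluded that the universality is lost at $\mathcal O(\epsilon^2)$, and left the case of finite $\epsilon$ open.

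Cabass *et al.* have since constructed graviton bispectra to all orders in derivatives [10,11]. They use the standard mode function and treat changes of the quadratic action at first order. Results in Hořava gravity are likewise expansions about the linear dispersion relation [12]. The opposite limit, $\omega\propto k^2$, has been studied for scalars [13–15], and the intermediate regime with approximate mode functions [16]. To our knowledge, no exact evaluation of the bispectrum is available when the $k^2$ and $k^4$ terms are comparable.

In this paper we give such an evaluation. It covers all interactions of Gao's framework, as well as operators cubic in the curvatures with any number of derivatives. The main results are:

- the convergent series (15) for the time integrals;
- the uniform bound (18) on the deviation from general relativity, and its exact squeezed limit (22);
- the non-perturbative formula (24), which gives the parity-odd bispectra and the large-order behavior (26) of the $\epsilon$ expansion.

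The bound implies that the leading squeezed amplitude is independent of $\epsilon$. That much is expected from Maldacena's consistency relation [2,17], and we do not claim it as new.

Section II fixes the Lagrangian and our assumptions, and Sec. III treats the linear theory. The exact 3-point functions are derived in Sec. IV. In Sec. V we study what the small-$\epsilon$ expansion misses, and we conclude in Sec. VI. The estimates used in the proofs are collected in two appendices.

## II. General Lagrangian for tensor perturbations

We write $ds^2=-dt^2+a^2(e^h)_{ij}dx^idx^j$, with $h_{ij}$ transverse and traceless. Through cubic order in $h_{ij}$, Gao's Lagrangian reduces to [6]

$$
\begin{aligned}
\frac{\mathcal L}{\sqrt{-g}}={}&\tilde d_1R+\tilde d_3R_i^jR_j^i+d_7R_i^jR_j^kR_k^i+\tilde b_2\,\delta K_i^j\delta K_j^i+c_3\,\delta K_i^j\delta K_j^k\delta K_k^i\\
&+\tilde a_2R_i^j\delta K_j^i+a_7R_i^jR_j^k\delta K_k^i+b_6R_i^j\delta K_j^k\delta K_k^i ,
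\end{aligned}\tag{1}
$$

where $R_{ij}$ is the spatial Ricci tensor and $\delta K_i^j=K_i^j-H\delta_i^j$. As in Ref. [6], we take an exact de Sitter background, $a=-1/H\eta$, with constant coefficients. We work at tree level in the adiabatic vacuum.

The quadratic action is

$$
S_2=\frac{\mathcal G_T}{8}\int d\eta\,d^3x\,a^2\left[(\partial_\eta h_{ij})^2-c_h^2(\partial_kh_{ij})^2-\epsilon^2\eta^2(\partial^2h_{ij})^2\right],\tag{2}
$$

with $\mathcal G_T=2\tilde b_2$, $\mathcal F_T=2\tilde d_1+H\tilde a_2$, $c_h^2=\mathcal F_T/\mathcal G_T$ and $\epsilon^2=-2H^2\tilde d_3/\mathcal G_T$. We assume $\mathcal G_T>0$, $\mathcal F_T>0$ and $\tilde d_3<0$. The dimensionless parameters are

$$
\delta=\frac{\epsilon}{c_h^2},\qquad g_c=\frac{c_3H}{\mathcal G_T},\qquad g_b=\frac{b_6H^2}{\mathcal G_Tc_h^2},\qquad g_a=\frac{a_7H^3}{\mathcal G_Tc_h^4},\qquad g_d=\frac{d_7H^4}{\mathcal G_Tc_h^6}.
$$

No restriction is placed on the size of $\delta$.

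## III. Mode function and primordial power spectrum

### A. Linear theory

Let $x=-c_h\eta$ and write the mode function as $\psi_k^*(\eta)=\psi_k^*(0)\Phi(kx)$. Then

$$
\Phi''-\frac2u\Phi'+(1+\delta^2u^2)\Phi=0,\qquad\Phi(0)=1,\tag{3}
$$

and the vacuum selects the solution that decays for $-\pi/2<\arg u<0$. Set

$$
y=e^{i\pi/4}\sqrt\delta\,u,\qquad\alpha=\frac34+\frac{i}{4\delta},\qquad D=u\frac{d}{du}.
$$

For $\sigma=0,1$ the solution can be written as

$$
D^\sigma\Phi=e^{-y^2/2}y^{2\sigma}f^{(\sigma)}(y),\qquad
f^{(\sigma)}(y)=\frac{2(-1)^\sigma}{\Gamma(\alpha)}\int_0^\infty dz\,z^{2\alpha-1}\left(\kappa_\sigma+2zy+2y^2\right)e^{-z^2-2zy},\tag{4}
$$

where $\kappa_0=1$ and $\kappa_1=i/\delta$. This adapts the standard integral for parabolic cylinder functions [18]. Integral representations of mode functions have recently been used in a similar spirit for strongly mixed scalars [19].

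To verify Eq. (4), expand the exponential. The Taylor coefficients are

$$
f_n^{(\sigma)}=\frac{(-2)^n\,\Gamma(\alpha-1+n/2)}{n!\,\Gamma(\alpha-1)}\times
\begin{cases}1-n,&\sigma=0,\\ -(n+i/\delta),&\sigma=1.\end{cases}\tag{5}
$$

They satisfy $(n-1)(n+2)f^{(0)}_{n+2}=(2n+4\alpha-4)f_n^{(0)}$, which is Eq. (3). They also satisfy $f_n^{(1)}=(n+2)f^{(0)}_{n+2}-f_n^{(0)}$, which is the action of $D$. Finally, $f^{(\sigma)}$ is polynomially bounded for $\operatorname{Re}y\ge0$, so $\Phi$ has the required decay.

### B. Late-time expansion

Equation (5) gives $\Phi=1+u^2/2+\beta u^3+\cdots$, with $\beta=\frac83(i\delta)^{3/2}\Gamma(\alpha+\frac12)/\Gamma(\alpha-1)$. Applying the reflection formula to $1/\Gamma(\alpha-1)$, we find

$$
\beta=-\frac i3Z\left(1+ie^{-\pi/2\delta}\right),\qquad
Z=\frac4\pi\,\delta^{3/2}e^{\pi/4\delta}\left|\Gamma\!\left(\frac54+\frac i{4\delta}\right)\right|^2 .\tag{6}
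$$

The Wronskian normalization fixes $|\psi_k(0)|^2=2H^2/(\mathcal G_Tc_h^3k^3Z)$. Hence

$$
\mathcal P_h=\frac{2H^2}{\pi^2\mathcal G_Tc_h^3Z},\tag{7}
$$

in agreement with Ref. [6]. The function $Z$ tends to $1$ as $\delta\to0$ and grows as $\delta^{3/2}$ at large $\delta$. It is therefore bounded above and below by constant multiples of $(1+\delta)^{3/2}$.

## IV. Cubic interactions and exact 3-point correlation functions

### A. The cubic action

The cubic action following from Eq. (1) is [6]

$$
\begin{aligned}
S_3=\int dt\,d^3x\,a^3\Big\{&\frac{\mathcal F_T}{4a^2}\Big(h_{ik}h_{jl}-\tfrac12h_{ij}h_{kl}\Big)h_{ij,kl}
+\frac{\tilde d_3}{a^4}\partial^2h_{ij}\Big[\tfrac12h_{ik,l}h_{jl,k}+h_{kl}\big(h_{ik,lj}-\tfrac14h_{kl,ij}-\tfrac12h_{ij,kl}\big)\Big]\\
&+\frac{c_3}8\operatorname{tr}\dot h^3-\frac{b_6}{8a^2}\operatorname{tr}(\dot h^2\partial^2h)+\frac{a_7}{8a^4}\operatorname{tr}\big[\dot h(\partial^2h)^2\big]-\frac{d_7}{8a^6}\operatorname{tr}(\partial^2h)^3\Big\}.
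\end{aligned}\tag{8}
$$

Let $\hat{\mathbf z}$ be normal to the momentum triangle and let $\Delta$ be its area. We use the polarization tensors $\mathbf v_j\otimes\mathbf v_j$, where $\mathbf v_j=(\hat{\mathbf z}\times\hat{\mathbf k}_j+is_j\hat{\mathbf z})/\sqrt2$ and $s_j=\pm1$. We write

$$
K_t=\sum k_j,\qquad K_2=\sum_{i<j}k_ik_j,\qquad K_3=k_1k_2k_3,\qquad K_s=\sum s_jk_j .
$$

The second line of Eq. (8) involves the single contraction $F_H=(\mathbf v_1\cdot\mathbf v_2)(\mathbf v_2\cdot\mathbf v_3)(\mathbf v_3\cdot\mathbf v_1)$.

For the first line, define $X_1=(\mathbf v_2\cdot\mathbf v_3)(\mathbf v_1\cdot\mathbf k_2)$ and its cyclic images, and set $Y=\sum X_j$. Summed over the six assignments of legs, the $\mathcal F_T$ structure gives $Y^2$. With leg 3 under the Laplacian, the two assignments of the $\tilde d_3$ structure give

$$
-k_3^2\Big[X_1X_2+X_2X_3+X_3X_1+\tfrac12\sum X_j^2\Big]=-\tfrac12k_3^2Y^2 .
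$$

Thus the $\tilde d_3$ vertex is proportional to the Einstein vertex times $\sum k_j^2$.

We have $\mathbf v_1\cdot\mathbf v_2=-K_s(K_s-2s_3k_3)/4k_1k_2$ and, with a suitable orientation, $\mathbf v_1\cdot\mathbf k_2=\sqrt2\Delta/k_1$. Together with Heron's formula these give

$$
F_H=-\frac{\Delta^2K_s^2}{4K_3^2},\qquad Y^2=-\frac12K_s^2F_H .\tag{9}
$$

### B. 3-point correlation functions

For the helicity modes $\xi^{(s)}$ we define the amplitude by

$$
\langle\xi^{(s_1)}\xi^{(s_2)}\xi^{(s_3)}\rangle=(2\pi)^7\delta^{(3)}\Big(\sum\mathbf k_j\Big)\frac{\mathcal P_h^2}{K_3^3}\,\mathcal A .
$$

Let $V$ be the vertex summed over assignments and including the measure, with $a^3dt\to c_h^3dx/H^4x^4$, $\partial_t=-HD$ and $1/a=Hx/c_h$. The in-in formula and Eq. (7) give

$$
\mathcal A=-\frac{H^2}{4\mathcal G_Tc_h^3Z}\operatorname{Im}\int_0^\infty dx\,V\prod_j\Phi(k_jx).
$$

All time integrals then belong to the family

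$$
J_p^{\sigma_1\sigma_2\sigma_3}=\int_0^{\infty e^{-i\pi/4}}dx\,x^p\prod_{j=1}^3(D^{\sigma_j}\Phi)(k_jx),\qquad\sigma_j\in\{0,1\},\tag{10}
$$

which converges when $m:=p+2\sum\sigma_j\ge0$.

The Einstein vertex requires $J_{-2}^{000}$. Its power divergence at $x=0$ is real and drops out of the imaginary part. Integration by parts gives its finite part as $J_{-2}^{100}+J_{-2}^{010}+J_{-2}^{001}$. Collecting all terms, we obtain

$$
\mathcal A=\frac{F_H}{16Z}\operatorname{Im}\Big\{\frac{K_s^2}2S+3g_cJ_{-4}^{111}-g_b\big(k_3^2J_{-2}^{110}+\text{cyc.}\big)+g_a\big(k_2^2k_3^2J_0^{100}+\text{cyc.}\big)-3g_dK_3^2J_2^{000}\Big\},\tag{11}
$$

where the $\mathcal F_T$ and $\tilde d_3$ terms have combined into

$$
S(k_1,k_2,k_3)=J_{-2}^{000}+\delta^2\Big(\sum k_j^2\Big)J_0^{000}.
$$

At $\delta=0$ one has $\Phi=(1+iu)e^{-iu}$, and the first term of Eq. (11) is the amplitude of general relativity,

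$$
\mathcal A_{\rm GR}=\frac{K_s^2F_H}{2}\,\tilde{\mathcal A},\qquad\tilde{\mathcal A}=\frac{K_t}{16}\Big(-1+\frac{K_2}{K_t^2}+\frac{K_3}{K_t^3}\Big).\tag{12}
$$

Equation (11) differs from the arXiv version of Ref. [6] in two places. The $d_7$ amplitude has the opposite sign. Also, in the $\tilde d_3$ amplitude given there, the momenta of the first term are contracted with their own polarizations, which removes the product $X_1X_2$ above.

The family (10) also covers any operator cubic in $R_{ij}$ and $\delta K_{ij}$ with additional derivatives. A term with $n_s$ spatial derivatives has weight $x^{n_s-4}$. Higher time derivatives are removed by $D^2\Phi=3D\Phi-(u^2+\delta^2u^4)\Phi$. Each leg is $\mathcal O(x^2)$, so $m\ge2$. In our polarization basis all coefficients are real, with $p$ even for parity-even operators and odd for parity-odd ones.

### C. Exact evaluation of the time integrals

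Define $Q^2=\frac12\sum k_j^2$ and $q_j=k_j/Q$, so that $\sum q_j^2=2$ for every triangle. Equation (4) gives

$$
J_p^{\sigma_1\sigma_2\sigma_3}=\frac{\prod q_j^{2\sigma_j}}{(e^{i\pi/4}\sqrt\delta\,Q)^{p+1}}\,I(1),\qquad I(t)=\int_0^\infty dy\,y^me^{-y^2}\prod_jf^{(\sigma_j)}(tq_jy).
$$

The Taylor coefficients of $I(t)$ are

$$
I_n=\frac12\Gamma\Big(\frac{m+n+1}2\Big)\sum_{n_1+n_2+n_3=n}\ \prod_jf^{(\sigma_j)}_{n_j}q_j^{n_j}.\tag{13}
$$

The Taylor series cannot in general be used at $t=1$, so we need the analytic structure of $I(t)$.

Insert the integral (4) for each leg. The exponent becomes $-y^2-\mathbf z^2-2ty\,\mathbf q\cdot\mathbf z$, on the positive orthant of $\mathbb R^4$. In polar coordinates $(y,\mathbf z)=r(n_0,\mathbf n)$ it equals $-r^2(1+\sqrt2\,t\xi)$, where

$$
0\le\xi:=\sqrt2\,n_0\,\mathbf q\cdot\mathbf n\le2n_0|\mathbf n|\le1 .
$$

The integral therefore converges absolutely and locally uniformly for $\operatorname{Re}t>-1/\sqrt2$. In particular, Eq. (13) follows by differentiating under the integral sign.

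The product of the three polynomial factors in Eq. (4) has the form $\sum_{l=0}^3r^{2l}P_l$. Here $P_l$ is a polynomial in $t$ of degree at most six, with coefficients bounded on the sphere. The radial integral gives

$$
I(t)=\frac{4(-1)^{\sum\sigma_j}}{\Gamma(\alpha)^3}\sum_{l=0}^3\Gamma(\nu_l)\int_{S^3_+}d\Omega\;n_0^m\prod_jn_j^{2\alpha-1}\,\frac{P_l}{(1+\sqrt2\,t\xi)^{\nu_l}},\qquad\nu_l=\frac{m+1}2+3\alpha+l .\tag{14}
$$

Thus $I(t)$ is analytic in the plane cut along $(-\infty,-1/\sqrt2]$. This cut is independent of the triangle and of $\delta$.

We now map the cut plane onto the unit disk, a device familiar from the resummation of perturbative series [20]. Put $t=2\sqrt2\,w/(1-w)^2$. The point $t=1$ goes to

$$
w_*=\frac{\sqrt{1+\sqrt2}-1}{\sqrt{1+\sqrt2}+1}=0.2168\ldots
$$

Re-expanding each $t^n$ in powers of $w$, we arrive at

$$
\boxed{\;J_p^{\sigma_1\sigma_2\sigma_3}=\frac{\prod q_j^{2\sigma_j}}{(e^{i\pi/4}\sqrt\delta\,Q)^{p+1}}\Big[I_0+\sum_{N=1}^\infty B_Nw_*^N\Big],\qquad B_N=\sum_{n=1}^N\binom{N+n-1}{2n-1}(2\sqrt2)^nI_n .\;}\tag{15}
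$$

To bound $B_N$, note that

$$
1+\sqrt2\,t\xi=\frac{1-2(1-2\xi)w+w^2}{(1-w)^2}.
$$

Both roots of the numerator lie on the unit circle, so the modulus is at least $(1-|w|)^2/4$. The argument lies in $(-\pi,\pi)$. We also have $|t|\le2\sqrt2/(1-|w|)^2$ and $\operatorname{Re}\nu_l\le m/2+23/4$. Equation (14) then yields $|I|\le C(1-|w|)^{-m-24}$, and Cauchy's estimate on $|w|=N/(N+1)$ gives

$$
|B_N|\le C\,N^{m+24}.\tag{16}
$$

The power is not optimized. For any $\delta_0>0$ and all $\delta\ge\delta_0$, the constant depends only on $m$ and $\delta_0$.

We conclude that *Eqs. (5), (11), (13) and (15) give the tensor 3-point functions exactly for every $\epsilon>0$. The series converge geometrically with ratio $w_*$, uniformly over all triangles, including squeezed and folded ones, and uniformly up to the limit $\omega\propto k^2$.*

### D. Squeezed limit

We first consider $S$ at $k_3=0$, keeping $k_1$ and $k_2$ independent. With $\Phi_j=\Phi(k_jx)$, Eq. (3) implies

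$$
\frac d{dx}\frac{\Phi_2\,\partial_x\Phi_1-\Phi_1\,\partial_x\Phi_2}{x^2}=-(k_1^2-k_2^2)\Big[\frac1{x^2}+\delta^2(k_1^2+k_2^2)\Big]\Phi_1\Phi_2 .
$$

The bracket is exactly the weight in $S$. The late-time expansion of $\Phi$ therefore gives

$$
S(k_1,k_2,0)=3\beta\,\frac{k_1^3-k_2^3}{k_1^2-k_2^2},\qquad\frac{\operatorname{Im}S(k_1,k_2,0)}{16Z}=\tilde{\mathcal A}(k_1,k_2,0).\tag{17}
$$

All dependence on $\delta$ has canceled.

Now order the momenta as $k_1\ge k_2\ge k_3$, and let $\mu=\sqrt{1+\delta}$. Appendix A shows that on the ray $u=re^{-i\pi/3}$,

$$
|\Phi|\le Ce^{-\mu r/4},\qquad|D\Phi|\le C\mu^2r^2e^{-\mu r/4},\qquad|\Phi-1|\le C\mu^2r^2,
$$

with an absolute constant $C$. Rotating the contour to this ray, we obtain

$$
|J_p^{\sigma_1\sigma_2\sigma_3}|\le C\mu^{-p-1}K_t^{-m-1}\prod k_j^{2\sigma_j}
$$

and

$$
|S(k_1,k_2,k_3)-S(k_1,k_2,0)|=\Big|\int dx\Big[\frac1{x^2}+\delta^2(k_1^2+k_2^2)\Big]\Phi_1\Phi_2(\Phi_3-1)+\delta^2k_3^2J_0^{000}\Big|\le C\mu^3\frac{k_3^2}{k_1}.
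$$

The last estimate at $\delta=0$ applies to $\tilde{\mathcal A}$. Since $k_2\ge k_1/2$, we have $k_3^2/k_1\le CK_3^2/K_t^5$. Using also $|K_s|\le K_t$ and $Z\ge\mu^3/C$, we find

$$
\boxed{\;\mathcal A=\mathcal A_{\rm GR}+F_H\frac{K_3^2}{K_t^3}\,E,\qquad|E|\le C\Big[1+|g_c|+\frac{|g_b|}{1+\delta}+\frac{|g_a|}{(1+\delta)^2}+\frac{|g_d|}{(1+\delta)^3}\Big],\;}\tag{18}
$$

where $C$ is independent of the momenta, the helicities and all parameters.

Hence *for every $\epsilon$, the deviation from general relativity is bounded by a multiple of the equilateral Horndeski shape $|F_H|K_3^2/K_t^3$.* In particular, no value of $\epsilon$ changes the leading squeezed amplitude. The two $\mathcal O(\epsilon^2)$ squeezed contributions found in Ref. [6] cancel each other.

The squeezed limit of $E$ can be found in closed form. Define $M_p=\int du\,u^p\Phi^2$, taking the finite part for $p=-2$, and $\mathcal N=\int du\,\Phi'^2$. These obey

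$$
\begin{aligned}
M_{-2}+2\delta^2M_0&=\tfrac92\beta,& M_0&=3\,\partial\beta/\partial\delta^2,\\
\mathcal N&=-M_{-2}+M_0+\delta^2M_2,& 5\mathcal N+M_0+3\delta^2M_2&=0 .
\end{aligned}\tag{19}
$$

The first relation is Eq. (17) at $k_1=k_2$. The other three follow by integrating the $u$ derivatives of, respectively,

$$
u^{-2}\big(\Phi\,\partial_{\delta^2}\Phi'-\Phi'\,\partial_{\delta^2}\Phi\big),\qquad\Phi\Phi',\qquad u\big[\Phi'^2+(1+\delta^2u^2)\Phi^2\big].
$$

Solving Eq. (19) gives

$$
\delta^2M_2=\tfrac{45}{16}\beta-\tfrac14(3+5\delta^2)M_0,\qquad\mathcal N=-\tfrac{27}{16}\beta+\tfrac14(1+3\delta^2)M_0 .\tag{20}
$$

The imaginary parts follow from $\operatorname{Im}\beta=-Z/3$ and $\operatorname{Im}M_0=-Z\ell$, where

$$
\ell:=\frac{d\ln Z}{d\delta^2}=\frac1{2\delta^2}\Big[\frac32-\frac\pi{4\delta}+\frac1{2\delta}\operatorname{Im}\frac{\Gamma'}{\Gamma}\Big(\frac54+\frac i{4\delta}\Big)\Big].\tag{21}
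$$

Set $k_1=k_2=1$ and use $\Phi_3\simeq1+k_3^2x^2/2$. Apart from their prefactors, the five combinations of integrals in Eq. (11) have the following coefficients of $k_3^2$:

$$
(\delta^2+\tfrac12)M_0+\delta^2M_2,\qquad\mathcal N,\qquad\mathcal N-M_0,\qquad M_2-M_0,\qquad M_2 .
$$

For $s_1=s_2$ and $k_3\to0$ we therefore obtain

$$
\boxed{\;E\to\frac14\Big[(1+\delta^2)\ell-\frac54\Big]+\frac{3g_c}8\Big[\frac94-(1+3\delta^2)\ell\Big]-\frac{3g_b}8\Big[\frac34+(1-\delta^2)\ell\Big]+\frac{g_a}2(\ell+\bar\ell)-\frac{3g_d}2\bar\ell ,\;}\tag{22}
$$

where $\bar\ell=[(3+5\delta^2)\ell-15/4]/4\delta^2$.

The first term is $3\delta^2/8$ at small $\delta$ and tends to $-1/8$ as $\delta\to\infty$. Extrapolating the perturbative result thus gives even the wrong sign.

As a check, Stirling's series gives $\ell=\frac54+\frac14\delta^2+\frac{65}4\delta^4+\cdots$. The relative $\mathcal O(\delta^2)$ corrections to the $g_c$, $g_b$, $g_a$ and $g_d$ terms are then $-4$, $-1/2$, $17/4$ and $50/7$. All four agree with the squeezed limits of the corrections in Ref. [6].

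## V. Beyond the small-$\epsilon$ expansion

Put $\tau=ix$ and $j=i^{p+1}J_p^{\sigma_1\sigma_2\sigma_3}$. Parity-even amplitudes are determined by $\operatorname{Re}j$, and parity-odd ones by $\operatorname{Im}j$. Appendix A establishes the asymptotic expansion

$$
j\sim\sum_{n\ge0}j_n\delta^{2n},\qquad j_n\ \text{real}.\tag{23}
$$

The leading coefficient $j_0$ is the elementary integral with $\Phi$ replaced by $\varphi_0(k\tau)$, where $\varphi_0(\tau)=(1+\tau)e^{-\tau}$. It is a rational function of the momenta. Define

$$
j_0^\flat=j_0(-k_1,k_2,k_3)+j_0(k_1,-k_2,k_3)+j_0(k_1,k_2,-k_3).
$$

Appendix B proves that, for every nondegenerate triangle and as $\delta\to0$,

$$
\boxed{\;\operatorname{Im}j=\frac12e^{-\pi/2\delta}\big[3j_0-j_0^\flat+o(1)\big].\;}\tag{24}
$$

### A. Parity-odd interactions

With the standard mode function, a scale-invariant parity-odd contact interaction contributes to the bispectrum only if its time integral diverges logarithmically [10]. Operators cubic in the curvatures therefore give nothing. Equation (23) extends this statement to all orders in $\epsilon$, whereas Eq. (24) shows that it fails non-perturbatively. For scalars with $\omega\propto k^2$, the failure was pointed out in Ref. [14].

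As an example, add $e_0\,\varepsilon^{ikl}R_i^jR_j^m\nabla_kR_{lm}$ to Eq. (1). Its vertex is $e_0K_sK_3^2F_H/4a^7$. With $g_o=e_0H^5/\mathcal G_Tc_h^7$, we obtain

$$
\mathcal A_{\rm odd}=-\frac{g_o}{16Z}K_sK_3^2F_H\operatorname{Im}J_3^{000}=-\frac{g_o}{32}K_sK_3^2F_H\,e^{-\pi/2\delta}\big[3j_0-j_0^\flat+o(1)\big],\tag{25}
$$

where

$$
j_0=\frac{30}{K_t^4}\Big(1+4\frac{K_2}{K_t^2}+24\frac{K_3}{K_t^3}\Big).
$$

The first form in Eq. (25) is exact and is evaluated by Eq. (15). In the second form, $3j_0-j_0^\flat$ is strictly positive, since $\varphi_0(\tau)-\varphi_0(-\tau)>0$ for $\tau>0$. It has seventh-order poles at $K_t=2k_j$, so the signal is enhanced near folded triangles. The limit $\delta\to0$ is not uniform there, and the exact result stays finite.

Inserting Laplacians produces poles of arbitrarily high order. Thus *any $\epsilon>0$ is enough to evade the no-go theorem in the sense that infinitely many parity-odd operators contribute*: each of these amplitudes is nonzero at small $\delta$ and analytic for $\delta>0$, so it can vanish only at isolated values of $\delta$.

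### B. Large-order behavior

Equation (24) also determines the growth of the parity-even series, through a dispersion relation of the Bender–Wu type [21].

Let $\zeta=\delta^2$ and $\mathcal R=j/(3i\beta)$. By Appendix A and Stirling's formula, $\mathcal R$ is analytic in a small disk $|\zeta|<\zeta_0$ cut along the positive axis. It is bounded there, is real on the negative axis, and has an asymptotic series $\sum\mathcal R_n\zeta^n$ uniformly in $\arg\zeta$.

The physical theory lies on the upper edge of the cut. By Eq. (6), $\sum\mathcal R_n\delta^{2n}$ is the expansion of $\operatorname{Re}j/Z$, which is the quantity entering Eq. (11). Equations (6) and (24) give

$$
\operatorname{Im}\mathcal R=\tfrac12e^{-\pi/2\delta}\big[j_0-j_0^\flat+o(1)\big].
$$

Cauchy's formula on the cut disk gives

$$
\mathcal R_n=\frac1\pi\int_0^{\zeta_0}\frac{d\zeta}{\zeta^{n+1}}\operatorname{Im}\mathcal R+\mathcal O(\zeta_0^{-n}).
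$$

At large $n$ the integral concentrates at $\delta\simeq\pi/4n$, and therefore

$$
\boxed{\;\mathcal R_n=\frac{\Gamma(2n)}\pi\Big(\frac2\pi\Big)^{2n}\big[j_0-j_0^\flat+o(1)\big].\;}\tag{26}
$$

Consider the case $g_a=g_b=g_c=g_d=0$. The second term of $S$ carries an extra $\delta^2$, so its coefficients are smaller by $\mathcal O(n^{-2})$. The first term has $j_0=16\tilde{\mathcal A}$. With $L_j=K_t-2k_j>0$, we find

$$
j_0-j_0^\flat=Q^2\Big(\sum_j\frac1{L_j}-\frac1{K_t}\Big)+K_3\Big(\sum_j\frac1{L_j^2}+\frac1{K_t^2}\Big)>0 .
$$

For the $c_3$ interaction, similarly, $j_0-j_0^\flat=2K_3^2(\sum L_j^{-3}-K_t^{-3})>0$.

In both cases *the small-$\epsilon$ expansion has zero radius of convergence at every nondegenerate triangle with $K_s\neq0$.* Factorial divergences of a different origin, from integrating out a heavy field, were recently analyzed in Ref. [22].

## VI. Discussions and Conclusions

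We have obtained the tensor 3-point functions of Gao's framework for an arbitrary strength of the $k^4$ term. The series (15) replaces the expansion in $\epsilon$, which we have shown to be divergent. Its convergence rests on the location of a single cut, which is the same for all triangles and all $\epsilon$.

The distinction between the universal squeezed shape and the nonstandard shapes survives at finite $\epsilon$. A squeezed amplitude different from Eq. (12) therefore cannot be attributed to the modified dispersion relation, contrary to the suggestion in Ref. [6]. The dispersion relation first appears at relative order $k_3^2$, through Eq. (22). Moreover, the inverse powers of $c_h^2$ in $g_b$, $g_a$ and $g_d$ are replaced in the bound (18) by inverse powers of $c_h^2+\epsilon$. The apparent enhancement of non-Gaussianity at small $c_h$ thus saturates at $c_h^2\sim\epsilon$.

Our results assume constant couplings on de Sitter space and take the dispersion relation of Eq. (2) to be exact. The exponent $\pi/2\delta$ is set by momenta at which the $k^2$ and $k^4$ terms are comparable, so a $k^6$ term entering at the same scale would change it. Such terms, slow-roll corrections and mixed scalar-tensor correlators are left for future work.

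## Appendix A: Uniform estimates on the mode function

**A comparison principle.** We use a form of Kato's inequality [23]. Suppose that $\chi''-2\chi'/r=U\chi+\varsigma$ for $r>r_0\ge0$, with $\operatorname{Re}U>0$ and $\chi\to0$ at infinity. Let $h\ge0$ satisfy

$$
h(r_0)\ge|\chi(r_0)|,\qquad h''-\frac2rh'\le(\operatorname{Re}U)\,h-|\varsigma| .
$$

Then $|\chi|\le h$. Indeed, wherever $\chi\ne0$ one has $|\chi|''-2|\chi|'/r\ge\operatorname{Re}U\,|\chi|-|\varsigma|$. At a positive maximum of $|\chi|-h$ this would give $(|\chi|-h)''>0$, which is impossible.

Note that $h=\varphi_0(br)$ obeys $h''-2h'/r=b^2h$.

**Bounds uniform in $\delta$.** On the ray $u=re^{-i\pi/3}$, Eq. (3) has the above form with $\varsigma=0$ and $U=e^{i\pi/3}+\delta^2r^2e^{-i\pi/3}$. Choosing $h=1$ gives $|\Phi|\le1$.

For $r\ge1/\mu$ we have $\operatorname{Re}U\ge\frac12(1+\delta^2/\mu^2)\ge\frac38\mu^2$. Choosing $h=\varphi_0(\mu r/2)/\varphi_0(1/2)$ then gives $|\Phi|\le Ce^{-\mu r/3}$.

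Integrating Eq. (3) once yields

$$
\Phi'(u)=u^2\int_u^\infty du'\,(u'^{-2}+\delta^2)\,\Phi(u').
$$

Since $\delta^2\le\mu^4$, this implies $|\Phi'|\le C\mu^2r(1+\mu r)e^{-\mu r/3}$. The three bounds of Sec. IV D follow.

**Asymptotic expansion.** In this paragraph $\Phi$ is regarded as a function of $\tau=iu$, so that

$$
\Phi''-\frac2\tau\Phi'=(1-\zeta\tau^2)\Phi .
$$

Write $-\zeta=|\zeta|e^{i\theta}$ with $|\theta|\le\pi$. The physical value is $\theta=-\pi$. Equation (4) continues to hold with $y=(-\zeta)^{1/4}\tau$, $\alpha=\frac34+\frac14(-\zeta)^{-1/2}$ and $\kappa_1=4\alpha-3$, and $\operatorname{Re}\alpha\ge3/4$ throughout.

The integral $j$, taken along $\tau=re^{-i\theta/6}$, is therefore analytic in the cut $\zeta$ plane. It is continuous up to the cut and real for $\zeta<0$. On this ray

$$
\operatorname{Re}U=(1+|\zeta|r^2)\cos(\theta/3)\ge\tfrac12 .
$$

Define $\varphi_n$ for $n\ge1$ by $\varphi_n''-2\varphi_n'/\tau-\varphi_n=-\tau^2\varphi_{n-1}$. The operator on the left maps $\tau^le^{-\tau}$ to $[l(l-3)\tau^{l-2}-2(l-1)\tau^{l-1}]e^{-\tau}$. Hence there is a solution equal to $e^{-\tau}$ times a real polynomial divisible by $\tau^3$.

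The remainder $\chi=\Phi-\sum_{n<N}\zeta^n\varphi_n$ vanishes at $\tau=0$. It obeys the mode equation with a source bounded by $C|\zeta|^Ne^{-r/2}$. The comparison principle with $h=C'|\zeta|^N\varphi_0(r/2)$ gives $|\chi|\le h$. One integration, as above, gives $|D\chi|\le C|\zeta|^Nr^2e^{-r/4}$ for $|\zeta|\le1$.

Inserting these bounds into Eq. (10) proves Eq. (23), uniformly in $\theta$.

## Appendix B: The exponentially small imaginary part

We again use the variable $\tau$, now with real $\delta$. Let $G=\tau^3+\cdots$ be the real solution of the mode equation that vanishes at the origin. By Eq. (6), on the real $\tau$ axis

$$
\operatorname{Im}\Phi=\gamma G,\qquad\gamma=\tfrac13Ze^{-\pi/2\delta}.
$$

As $\delta\to0$ we have $\Phi\to\varphi_0$ and $G\to\frac32[\varphi_0(\tau)-\varphi_0(-\tau)]$ on bounded intervals, together with their derivatives.

The functions $V=\Phi/\tau$ and $W=G/\tau$ both solve

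$$
\chi''=\Big(\Omega^2+\frac2{\tau^2}\Big)\chi,\qquad\Omega^2=1-\delta^2\tau^2,
$$

and their Wronskian is $VW'-V'W=3$. Let $\Theta(\tau)=\int_0^\tau\Omega\,d\tau'$. This function is concave on $[0,1/\delta]$ and $\Theta(1/\delta)=\pi/4\delta$. Hence $\Theta(\tau)\ge\pi\tau/4$ on that interval.

Fix a nondegenerate triangle with $k_1\ge k_2\ge k_3$, and choose $b$ with $2k_1/K_t<b<1$.

**Growth of $W$.** The ratio $n=W'/W$ obeys $n'=\Omega^2+2/\tau^2-n^2$, and $n=2/\tau+\mathcal O(\tau)$ near the origin. Since $\Omega'\le0$, the function $\Omega$ is a subsolution. For $\tau\le b/\delta$, the function $\Omega+A/\tau$ is a supersolution provided that $A\ge2$ and $2A(1-b^2)\ge b^2$. Thus

$$
\Omega\le\frac{W'}W\le\Omega+\frac A\tau\qquad(0<\tau\le b/\delta).\tag{B1}
$$

**Decay of $V$.** Take $0<T\le b/\delta$ and consider the ray $\tau=T+re^{i\pi/4}$. On it $d^2V/dr^2=i(\Omega^2+2/\tau^2)V$, and

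$$
\operatorname{Re}\Big[i\Big(\Omega^2+\frac2{\tau^2}\Big)\Big]=\delta^2r^2+\sqrt2\,\delta^2Tr+\frac{2\sin(2\arg\tau)}{|\tau|^2}\ge\delta^2r^2 .
$$

Therefore $d^2|V|^2/dr^2\ge2\delta^2r^2|V|^2$. By Eq. (4), $V\to0$ along the ray. It follows that $|V|$ decreases in $r$, and does so exponentially, at a rate independent of $\delta$, once $r\ge1/\delta$.

In particular, $\operatorname{Re}(e^{i\pi/4}V'V^*)\le0$ at $\tau=T$. Multiply the Wronskian by $e^{i\pi/4}V^*$ and take the real part. This gives $|V|\le3\sqrt2/W'$ at $T$, and the Wronskian then gives $|V'|\le(3+3\sqrt2)/W$.

Combining these with Eq. (B1), we obtain for $0\le\tau\le b/\delta$

$$
|\Phi|,\ |D\Phi|\le C(1+\tau)^{A'}e^{-\Theta(\tau)},\qquad G,\ DG\le C(1+\tau)^{A'}e^{\Theta(\tau)},\tag{B2}
$$

where $C$ and $A'$ are independent of small $\delta$. Near the origin, $D\Phi$ and $DG$ are uniformly $\mathcal O(\tau^2)$.

**The integral.** Deform the contour of $j$ into the real segment $[0,T]$, with $T=b/\delta k_1$, followed by the ray $T+re^{i\pi/4}$.

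On the ray each $V$ is controlled by its initial value. Each $V'$ is controlled in the same way, up to a polynomial factor, by integrating the equation from infinity. The ray therefore contributes at most a power of $1/\delta$ times

$$
\exp\Big[-\sum_j\Theta(k_jT)\Big]\le\exp\Big[-\frac{\pi bK_t}{4k_1\delta}\Big].
$$

By the choice of $b$, this contribution is $o(e^{-\pi/2\delta})$.

On the segment we use the identity

$$
\operatorname{Im}(\Phi_1\Phi_2\Phi_3)=\gamma\,\big(G_1\Phi_2\Phi_3+\Phi_1^*G_2\Phi_3+\Phi_1^*\Phi_2^*G_3\big),
$$

which also holds with $D$ acting on any legs. Concavity gives $\Theta(k_j\tau)\ge(k_j/k_1)\Theta(k_1\tau)$. By Eq. (B2), each term in the bracket is then bounded by a polynomial in $\tau$ times

$$
e^{\Theta(k_1\tau)-\Theta(k_2\tau)-\Theta(k_3\tau)}\le e^{-\pi(k_2+k_3-k_1)\tau/4}.
$$

This bound is integrable and independent of $\delta$. By dominated convergence we may replace $\Phi$ and $G$ by their $\delta\to0$ limits. The result is

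$$
\operatorname{Im}j=\tfrac32\gamma\,\big[3j_0-j_0^\flat+o(1)\big].
$$

Since $Z\to1$, this is Eq. (24).

## References

1. A. A. Starobinsky, Phys. Lett. B **91**, 99 (1980); A. H. Guth, Phys. Rev. D **23**, 347 (1981); K. Sato, Mon. Not. R. Astron. Soc. **195**, 467 (1981).
2. J. Maldacena, arXiv:astro-ph/0210603.
3. J. Maldacena and G. L. Pimentel, arXiv:1104.2846.
4. X. Gao, T. Kobayashi, M. Yamaguchi and J. Yokoyama, arXiv:1108.3513.
5. Y. A. Ageeva and M. A. Stepanov, arXiv:2610.30269.
6. Y. Akita and T. Kobayashi, arXiv:1512.01380.
7. J. Gleyzes, D. Langlois, F. Piazza and F. Vernizzi, arXiv:1404.6495.
8. X. Gao, arXiv:1406.0822.
9. A. Ashoorioon, D. Chialva and U. Danielsson, arXiv:1104.2338.
10. G. Cabass, E. Pajer, D. Stefanyszyn and J. Supeł, arXiv:2109.10189.
11. G. Cabass, D. Stefanyszyn, J. Supeł and A. Thavanesan, arXiv:2209.00677.
12. Y. Huang, A. Wang, R. Yousefi and T. Zhu, arXiv:1304.1556; T. Zhu *et al.*, arXiv:1305.0600.
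13. N. Arkani-Hamed, P. Creminelli, S. Mukohyama and M. Zaldarriaga, arXiv:hep-th/0312100.
14. G. Cabass, S. Jazayeri, E. Pajer and D. Stefanyszyn, arXiv:2210.02907.
15. M. C. Ferreira and F. T. Falciano, arXiv:2610.42020.
16. N. Bartolo, M. Fasiello, S. Matarrese and A. Riotto, arXiv:1004.0893.
17. K. Hinterbichler, L. Hui and J. Khoury, arXiv:1304.5527.
18. NIST Digital Library of Mathematical Functions, Sec. 12.5.
19. L. Pinol, arXiv:2607.15251.
20. J. C. Le Guillou and J. Zinn-Justin, Phys. Rev. Lett. **39**, 95 (1977).
21. C. M. Bender and T. T. Wu, Phys. Rev. D **7**, 1620 (1973).
22. Y. Li and Z.-Z. Xianyu, arXiv:2609.20925; D. Dorigoni, L. Engelbrecht, N. Nussbaumer and G. L. Pimentel, arXiv:2611.00189.
23. T. Kato, Israel J. Math. **13**, 135 (1972).
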